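\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\chr{char}

\begin{document}

\title[Sylow subgroups at every finite level]{The Sylow subgroups of absolute Galois groups of global fields at every finite level}
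\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $\ell$-Sylow subgroup $P$ of the absolute Galois group of a global field decomposes as $F\rtimes\ZZ_\ell$, with $F$ a free pro-$\ell$ group. Bary-Soroker, Jarden and Neftin studied the action of $\ZZ_\ell$ on the Frattini quotient of $F$. We treat all the levels of a central series of $F$, and show that at each level the action depends only on two numbers, which count global and local roots of unity. These numbers are a complete system of invariants for the sequence of lower $\ell$-central quotients of $P$.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Neukirch and Uchida, the absolute Galois group $\Gal(K)$ of a global field determines the field. One may hope that its {\bf $\ell$-Sylow subgroups} are governed by far fewer invariants. This is what happens over an $\ell$-adic field $k$. Labute \cite{Lab} proved that the $\ell$-Sylow subgroups of $\Gal(k)$ are Demushkin groups of countable rank, which for odd $\ell$ are determined by the number of $\ell$-power roots of unity in $k(\mu_\ell)$.

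Let $K$ be a global field and $\ell\neq\chr K$ a prime. \emph{If $\ell=2$ we assume throughout that $\sqrt{-1}\in K$.} Let $P$ be an $\ell$-Sylow subgroup of $\Gal(K)$ and $K^{(\ell)}$ its fixed field. Bary-Soroker, Jarden and Neftin \cite{BJN} introduced the {\bf cyclotomic decomposition}
\[
P=F\rtimes Z,
\]
in which $Z\cong\ZZ_\ell$ is the image of the cyclotomic character $\chi\colon P\to\ZZ_\ell^\times$, and $F=\ker\chi$ is free. They solved the split embedding problems for $P$, and found the indecomposable direct summands of the $Z$-module $F/F^\ell[F,F]$ with their multiplicities. The answer is the same for all number fields. They raised the problem of understanding the action at the higher levels of $F$.

We determine how the action depends on $K$ when all levels are taken into account. Let $P_0=P$, $P_{n+1}=P_n^\ell[P_n,P]$ be the lower $\ell$-central series of $P$. Put $F^{(0)}=F$ and
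\[
F^{(n+1)}=\begin{cases}(F^{(n)})^\ell\,[F^{(n)},F]&\text{if $K$ is a function field,}\\
(F^{(n)})^\ell\,[F^{(n)},P]&\text{if $K$ is a number field.}\end{cases}
\]
In the first case this is the lower $\ell$-central series of $F$, and in the second $F^{(n)}=F\cap P_n$. In both cases $\bigcap_n F^{(n)}=1$. Define $s(K)\leq t(K)$ by
\[
\ell^{s(K)}=|\mu_{\ell^\infty}(K(\mu_\ell))|,\qquad
\ell^{t(K)}=\min_{v\mid\ell}|\mu_{\ell^\infty}(K_v(\mu_\ell))|,
\]
with $t(K)=\infty$ for a function field. Thus $Z=1+\ell^{s(K)}\ZZ_\ell$.

\begin{theorem}\label{thm:main}
Let $K$ and $K'$ be global fields as above, with Sylow subgroups $P=F\rtimes Z$ and $P'=F'\rtimes Z'$. The following are equivalent.
\begin{enumerate}
\item[(a)] $s(K)=s(K')$ and $t(K)=t(K')$.
\item[(b)] $Z=Z'$, and for every $n$ and every splitting of $P\to Z$ there is a splitting of $P'\to Z$ for which $F/F^{(n)}\cong F'/F'^{(n)}$ as $Z$-groups.
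\item[(c)] $P/P_n\cong P'/P'_n$ for every $n$.
\end{enumerate}
\end{theorem}

In particular, for a function field the action on each lower $\ell$-central quotient of $F$ depends only on $s(K)$, and not on the genus or the characteristic. For $K'=\QQ$ the theorem reads as follows.

\begin{corollary}
Let $\ell$ be odd and $K$ a number field. The $\ell$-Sylow subgroups of $\Gal(K)$ and $\Gal(\QQ)$ have the same lower $\ell$-central quotients if and only if $\mu_{\ell^2}\not\subseteq K_v(\mu_\ell)$ for some $v\mid\ell$. This holds whenever $\ell$ is unramified in $K$.
\end{corollary}

The two invariants do not determine the group itself, so one cannot pass to the limit in Theorem~\ref{thm:main}:

\begin{proposition}\label{prop:limit}
Let $\ell$ be odd and let $p\neq p'$ be primes congruent to $1$ modulo $\ell$. Then the $\ell$-Sylow subgroups of $\Gal(\FF_p(x))$ and $\Gal(\FF_{p'}(x))$ are not isomorphic.
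\end{proposition}

The proof of Theorem~\ref{thm:main} is a back-and-forth argument between the finite subextensions of $K^{(\ell)}$ and of $K'^{(\ell)}$. For $\ell=2$, an argument of this kind at the level of Hilbert symbols underlies the theory of Witt equivalence of global fields \cite{PSCL}. At higher levels we keep track of the Artin--Verdier fundamental class in the third homology of a nilpotent quotient. This idea comes from the work of Turaev \cite{Tur} and of Cochran, Gerges and Orr \cite{CGO} on $3$-manifolds. Sawin and Wood \cite{SW} use the same class in arithmetic statistics.

In \S\ref{sec:ep} we solve embedding problems with a prescribed fundamental class and prescribed ramification. There we combine a variant of the method of Moret-Bailly \cite{MB} with auxiliary primes in the manner of Scholz and Reichardt. Over number fields, Harpaz and Wittenberg \cite{HW} solve embedding problems with local conditions at finitely many primes, but our argument needs control at all primes. In \S\ref{sec:lift} we show that the required homology classes exist, and in \S\ref{sec:action} we prove the results stated above.

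Theorem~\ref{thm:main} is a classification, and it does not supply explicit relators. For number fields the series $F^{(n)}$ is coarser than the lower $\ell$-central series of $F$. So in that case the theorem does not contain the result of \cite{BJN} on $F/F^\ell[F,F]$, and we do not know whether (b) holds for the finer series.

\section{Pairs of pro-$\ell$ groups}\label{sec:pairs}

Replacing $K$ by $K(\mu_\ell)$, we assume from now on that $\mu_\ell\subseteq K$. Primes are non-archimedean, field extensions are separable, and $\Phi$ denotes the Frattini subgroup.

\subsection{Oriented groups and pairs}
An {\bf oriented group} is a pro-$\ell$ group $G$ with a homomorphism $\chi\colon G\to Z$. We put $G^0=\ker\chi$. Homomorphisms of oriented groups commute with $\chi$. We identify $\mu=\mu_{\ell^\infty}$ with $\QQ_\ell/\ZZ_\ell(1)$. Homology is always twisted: $\HH_i(G;A)$ stands for $\HH_i(G,A(-1))$, and $\HH_i(G)=\HH_i(G;\ZZ_\ell)$ is the Pontryagin dual of $\HH^i(G;\mu)$.

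A {\bf pair} $(G,\cD)$ consists of an oriented group $G$ and a finite family $\cD$ of homomorphisms $D_i\to G$. Its homology and cohomology are those of the mapping cone, so there is an exact sequence
\[
\textstyle\bigoplus_i\HH_3(D_i)\to\HH_3(G)\to\HH_3(G,\cD)\xrightarrow{\partial}\bigoplus_i\HH_2(D_i)\to\HH_2(G).
\]
The components $c_i$ of $\partial c$ are the {\bf boundary classes} of $c$. A morphism $(G',\cD')\to(G,\cD)$ consists of a homomorphism $G'\to G$ and, for each member of $\cD'$, a homomorphism to a member of $\cD$, the squares commuting up to conjugation by specified elements of $G$. As usual, these elements also act on the coefficients. We call the morphism surjective if $G'\to G$ is. In that case we conjugate the maps in $\cD'$ so that the squares commute strictly. A diagram chase gives:

\begin{observation}\label{obs:boundary}
Let $(G,\cD')\to(G,\cD)$ be a morphism which is the identity on $G$, and let $c\in\HH_3(G,\cD)$. Every preimage of $\partial c$ in $\bigoplus_j\HH_2(D'_j)$ is the boundary of a preimage of $c$.
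\end{observation}

\subsection{Local and global groups}
For a finite extension $k$ of a completion $K_v$, let $\pi_k$ be the maximal pro-$\ell$ quotient of $\Gal(k)$, and put $\pi_v=\pi_{K_v}$. It is a Demushkin group \cite[\S7.5]{NSW}, so its closed subgroups of infinite index are free. We have $\HH_3(\pi_k)=0$ and $\HH_2(\pi_k)=\ZZ_\ell[k]$, where $[k]$ is the invariant map. For an extension $k'/k$, the class $[k']$ maps to $[k':k][k]$.

If $v\mid\ell$ we call $\pi_k$ {\bf wild}. Its rank is then $[k:\QQ_\ell]+2\geq4$. Otherwise $\pi_k$ is {\bf tame}, that is, of the form $D=\ZZ_\ell(1)\rtimes\chi(D)$ with $\chi(D)$ open in $Z$. The inertia group is $D^0$. Rescaling $D^0$ by a unit is an automorphism of $D$ which multiplies $\HH_2(D)$ by that unit.

Adding a member isomorphic to $\ZZ_\ell$ to a pair does not change its $\HH_3$. We may therefore allow a morphism $(G',\cD')\to(G,\cD)$ to {\bf fill} a tame member of $\cD'$ whose inertia group dies in $G$, in place of sending it to a member of $\cD$. Such a morphism still induces a map on $\HH_3$.

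Let $S$ be a finite nonempty set of primes of $K$ containing those above $\ell$. Let $\pi=\pi_{K,S}$ be the Galois group of the maximal pro-$\ell$ extension unramified outside $S$, and let $\cD=(\pi_v)_{v\in S}$. We use global duality in the following form; see \cite[II.3]{Mil} and \cite[\S\S8.3, 8.6, 10.1, 10.4]{NSW}. The group $\pi$ is finitely presented, of cohomological dimension at most $2$. The group $\HH_3(\pi,\cD)$ is generated by a class $[K]$ with boundary $\sum_v[K_v]$, and cap product with $[K]$ gives isomorphisms
\begin{equation}\label{eq:duality}
\HH^i(\pi;A)\cong\HH_{3-i}(\pi,\cD;A),\qquad \HH^i(\pi,\cD;A)\cong\HH_{3-i}(\pi;A)
\end{equation}
for finite $\ell$-primary modules $A$. Since $\HH_3(\pi)=0$, a class in $\HH_3(\pi,\cD)$ is determined by its boundary.

\subsection{Fiber products}
Let $\Pi\to\Gamma$ be an epimorphism with kernel $R$, regarded as a pair $(\Gamma,\Pi)$. Its homology with coefficients in $A$ vanishes in degrees $0$ and $1$. In degree $2$ it is $(R^\ab\hat\otimes A(-1))_\Gamma$, which we denote by $R\otimes_\Gamma A$.

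Let $G\to\Gamma$ be a second epimorphism, with kernel $N$, and put $E=\Pi\times_\Gamma G$. The spectral sequence $\HH_i(\Gamma,\Pi;\HH_j(N,\ZZ_\ell))\Rightarrow\HH_{i+j}(G,E)$ gives a natural exact sequence
\begin{equation}\label{eq:fiber}
\HH_4(\Gamma,\Pi)\xrightarrow{d_2}R\otimes_\Gamma N^\ab\xrightarrow{\kappa}\HH_3(G,E)\to\HH_3(\Gamma,\Pi)\to0.
\end{equation}
By naturality $d_2$ depends only on $G/[N,N]$. Hence $\kappa$ is injective if $G/[N,N]\to\Gamma$ splits.

If the maps of a pair $(G,\cD)$ are lifted to $E$, then a class $c\in\HH_3(G,\cD)$ lifts to $\HH_3(E,\cD)$ if and only if its image in $\HH_3(G,E)$ vanishes. We call this image the {\bf obstruction} of $c$.

\subsection{Central extensions}
Let $E\to\bar E$ be an epimorphism with kernel $C=\ZZ/\ell$. Choose a continuous map $f\colon E\to C$ with $f(1)=0$ and $f(gc)=f(g)+c$ for $c\in C$. Then $df$ is inflated from $\bar E$ and represents the extension up to sign.

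In the Hochschild--Serre spectral sequence we have $\HH^1(C;\mu)=\mu_\ell$ and $\HH^2(C;\mu)=0$, and $d_2$ on the row of $\HH^1(C;\mu)$ is cup product with $\pm df$. Hence every class in $\HH^2(E;\mu)$, and every class in $\HH^3(E;\mu)$ that vanishes on $C$, is represented by a cocycle
\begin{equation}\label{eq:symbol}
\alpha=y\cup f+\rho,
\end{equation}
where $y$ is a $\mu_\ell$-valued cocycle on $\bar E$ and $\rho$ is a cochain on $\bar E$. The class is inflated from $\bar E$ if $y$ is a coboundary. If a homomorphism $\phi$ to $E$ is twisted by a $C$-valued character $\psi$, then
\begin{equation}\label{eq:twist}
(\phi\psi)^*\alpha=\phi^*\alpha+\phi^*y\cup\psi.
\end{equation}

\begin{lemma}\label{lem:wild}
Let $D\to\pi_{k_0}$ be an epimorphism from a finitely generated oriented group onto a wild group. Suppose $x\in\HH_2(D)$ maps to $d[k_0]$, with $d$ a positive rational number. Then there are a finite extension $k/k_0$ and a lift $\pi_k\to D$ of the natural map which sends $[k]$ to $mx$, for some positive integer $m$ prime to $\ell$.
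\end{lemma}

\begin{proof}
Let $\delta$ be the rank of $D$. Choose $m$ prime to $\ell$ such that $e=md$ is an integer larger than $2\delta$. Let $k/k_0$ be generated by a root of $X^e+\varpi X+\varpi$, where $\varpi$ is a uniformizer. If $\ell\mid e$, the exponent of its different is $e$, whereas a cyclic subextension of degree $\ell$ would force this exponent to be at least $2(\ell-1)e/\ell+e/\ell-1>e$. So there is no such subextension, and $\pi_k\to\pi_{k_0}$ is onto. It sends $[k]$ to the image of $mx$.

Write $D=\varprojlim D_i$ with $D_0=\pi_{k_0}$, where each $D_{i+1}\to D_i$ has kernel of order at most $\ell$. It suffices to lift an epimorphism $\phi_i\colon\pi_k\to D_i$ sending $[k]$ to the image of $mx$ to an epimorphism onto $D_{i+1}$ with the same property. The extension class dies on $D$, so it pairs trivially with $\phi_{i*}[k]$. Hence it dies on $\pi_k$, and $\phi_i$ has a lift $\phi$.

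The difference between $\phi_*[k]$ and the image of $mx$ annihilates the inflated classes. Its value on \eqref{eq:symbol} is therefore a linear function of $y\in\HH^1(D_i;\mu_\ell)$. By \eqref{eq:twist}, local duality and the injectivity of $\phi_i^*$ on $\HH^1$, the characters $\psi$ for which $\phi\psi$ has the required class form a nonempty affine space of codimension at most $\delta$. So there are more than $\ell^\delta$ of them. A lift that is not onto comes from a section of $D_{i+1}\to D_i$, and there are at most $\ell^\delta$ sections.
\end{proof}

\section{Embedding problems}\label{sec:ep}

In this section we fix $\pi=\pi_{K,S}$ and an epimorphism of pro-$\ell$ groups $E\to\pi$ with finite kernel $N$. Note that $\HH_3(E)$ is finite, since $\HH_3(\pi)=0$. We write $E=G\times_\Gamma\pi$, where $G$ is a finite quotient of $E$ and $\Gamma=G/N=\Gal(M/K)$. The quotient $G$ may be taken as large as we wish. We always assume that $\ker(E\to G)\leq\Phi(E)$ and $\mu_{\ell^2}\subseteq M$.

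\subsection{Points and their classes}
Let $k$ be a finite extension of $K$ or of some $K_v$. A (global or local) {\bf point} over $k$ is a lift $\phi\colon\Gal(k)\to E$ of the natural map to $\pi$. Equivalently, it is a $G$-torsor over $k$ with an equivariant map to $\Spec M$. An isomorphism of points is an isomorphism of these data covering a $K$-isomorphism, respectively a $K_v$-isomorphism, of the fields. A point is {\bf proper} if $\phi$ is onto. It is {\bf unramified} at a prime of $k$ if $\phi$ kills the inertia group there. A {\bf type} is an isomorphism class of local points, and its degree is $[k:K_v]$.

A finite family $W=(\tau_j)$ of local points, over fields $k_j$, defines a pair $(E,W)$. A {\bf framing} in $W$ of a global point over $K_1$ consists of the following data: a finite set $S_1$ of primes of $K_1$, containing those above $S$, outside which the point is unramified; and an isomorphism of its localization at each $u\in S_1$ with a member of $W$. The {\bf class} of a framed point is the image of $[K_1]$ in $\HH_3(E,W)$.

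Call $z\in\HH_3(E,W)$ {\bf admissible of degree $d>0$} if $\partial z=\sum n_j[k_j]$ with positive integers $n_j$, and if the sum $\sum n_j[k_j:K_v]$ over the members above $v$ equals $d$ for $v\in S$ and is less than $d$ for $v\notin S$.

\begin{theorem}\label{thm:realize}
Let $z$ be admissible of degree $d$. For some positive integer $r$ prime to $\ell$, there is a proper framed point of degree $rd$ with class $rz$.
\end{theorem}

\subsection{A moving lemma}
For a formal sum $Y=\sum\pm Y_i$ of global points, let $Y_v$ be the corresponding integral combination of types above $v$.

\begin{lemma}\label{lem:move}
Let $T\supseteq S$ be a finite set of primes of $K$ outside which all the $Y_i$ are unramified. For $v\in T$, let $U_v$ be a combination of types above $v$ with positive integer coefficients, involving every type whose coefficient in $Y_v$ is nonzero. Assume that the $U_v$ have a common degree $u>0$. Then for every sufficiently divisible $m>0$ there is a proper global point $Y'$, unramified outside $T$, with $Y'_v=Y_v+mU_v$ for all $v\in T$.
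\end{lemma}

\begin{proof}
Adding and subtracting the trivial torsor over $M$, we may assume that there is at least one $Y_i$. Let $K_i$ be the field of $Y_i$.

\emph{Step 1: a versal torsor.} Let $V$ be a sum of copies of the regular representation of $G$ over $K$, so many that $\dim V\geq4$ and $G$ acts freely on $\PP(V)$ outside a subset of codimension at least $2$. Let $Q$ be the image of the free locus in the projective $K$-variety $\bar Q=(\PP(V)\otimes_KM)/G$. It is smooth and carries a $G$-torsor. So each element of $Q(k)$ defines a point, whose type is locally constant when $k$ is local. The elements that define a given $\phi$ are the images of the $k$-points of a dense open subset of the twist $\PP(V_\phi)$, which is a projective space by Hilbert's Theorem~90.

By a \emph{curve} we mean a smooth one-dimensional complete intersection $X\subseteq\bar Q$ contained in $Q$. Its preimage $\tilde X$ in $\PP(V)\otimes M$ is a smooth complete intersection, hence geometrically connected over $M$.

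\emph{Step 2: local divisor classes.} Let $X$ be a curve of genus $g$ over $K_v$, with Jacobian $J$. For each type $\tau$ of $U_v$, with field $k_\tau$, suppose that the open set $\Omega_\tau\subseteq X(k_\tau)$ of elements defining $\tau$ contains an element $x_\tau$. Write $[x]\in\Pic(X)$ for the push-forward of $x\in\Omega_\tau$. Let $B_v\leq J(K_v)$ be generated by all the differences $[x]-[x_\tau]$.

Call a finite family of elements of the sets $\Omega_\tau$ \emph{general} if it involves at least $2g+1$ distinct geometric points of $X$. No nonzero regular differential vanishes at $2g-1$ points. Hence at a general family the sum map from the relevant product of the varieties $\Res_{k_\tau/K_v}X$ to the Picard scheme is smooth. For the same reason, over the separable closure its fiber is smooth there over any two of the factors $X$. So a general family can be perturbed, without changing its sum, until it defines a reduced divisor.

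Let $O_n\subseteq B_v$ be the set of sums $\sum([x]-[x_\tau])$ over general families with $n$ elements of each type. These sets are open, increase with $n$, and are eventually nonempty. Their union is an open subsemigroup of the profinite group $J(K_v)$, hence an open subgroup. It is stable under adding $[x]-[x_\tau]$, so it equals $B_v$. By compactness $B_v=O_n$ for some $n$. We conclude:
\begin{itemize}
\item[$(*)$] $B_v$ is open in $J(K_v)$. If all the $n_\tau$ are large, each class in $\sum n_\tau[x_\tau]+B_v$ is the sum of a general family with $n_\tau$ elements of type $\tau$ that defines a reduced divisor.
\end{itemize}

\emph{Step 3: choice of a global curve.} Let $\cM$ be the variety parametrizing the following data: an element of $\prod_i\Res_{K_i/K}\PP(V_{Y_i})$ that embeds $\coprod_i\Spec K_i$ in $Q$, and forms of a fixed large degree that cut out a curve through the image. It is open in a vector bundle over a smooth rational variety, so it satisfies weak approximation. On each of these curves $Y$ defines a divisor class $[Y]$.

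Let $v\in T$ and write $Y_v=\sum n_\tau\tau$. Consider the elements of $\cM(K_v)$ for which all $\Omega_\tau$ are nonempty and
\begin{equation}\label{eq:cong}
[Y]\equiv\textstyle\sum n_\tau[x_\tau]\pmod{B_v}.
\end{equation}
They form an open set, by $(*)$ and the smoothness of the relative sum map at a general family.

This set is nonempty. Indeed, Bertini's theorem \cite{KA} gives a curve through the $Y_i$ and through a closed point of each type of $U_v$. The localizations of the $Y_i$ whose types do not occur in $U_v$ can be grouped in couples $p^+,p^-$ of equal type and opposite sign. Replace $p^-$ by a point of the same curve so close to $p^+$ that it has the same type and $[p^+]-[p^-]\in B_v$. By Step 1 this again gives an element of $\cM(K_v)$, and it satisfies \eqref{eq:cong}. By weak approximation we obtain a curve $X$ over $K$ satisfying \eqref{eq:cong} for all $v\in T$.

\emph{Step 4: conclusion.} Put $Y^+=\sum Y_i$, of degree $h$. Let $T'\supseteq T$ be a finite set outside which $X$ and its torsor have good reduction. Every closed point of $X$ is then unramified outside $T'$. For $v\in T'\setminus T$ put $U_v=Y_v^+$. Its types are unramified, and \eqref{eq:cong} holds trivially.

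Consider the divisor $D=Y+(mu/h)Y^+$. Each $B_v$ has finite index. So for sufficiently divisible $m$, it follows from \eqref{eq:cong} and $(*)$ that $|D|(K_v)$ contains a reduced divisor whose types add up to $Y_v+mU_v$ if $v\in T$, and are unramified if $v\in T'\setminus T$. These are open conditions.

For large $m$ the incidence variety in $X\times|D|$ is a projective bundle over $X$. Its pull-back to $\tilde X$ is therefore an irreducible, generically \'etale cover of the projective space $|D|$. Hilbert sets are dense for any finite set of primes \cite{Gey}. So some member of $|D|(K)$ satisfies the local conditions and has irreducible preimage in $\tilde X$. It is a point that maps onto $G$, hence onto $E$.
\end{proof}

\subsection{Cycles}
A {\bf cycle} is a formal sum $\sum\pm Y_i$ of global points, with finite sets $S_i$ as in a framing, in which each $u\in S_i$ is either framed in $W$ or {\bf glued}. The glued primes are grouped in couples belonging to points of opposite sign, and each couple comes with an isomorphism between the two local points.

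Let $W'$ be the family of the glued local points, one for each couple. The signed sum of the classes of the $Y_i$ in $\HH_3(E,W\sqcup W')$ has no boundary along $W'$. So it lies in the subgroup $\HH_3(E,W)$, and we call it the class of the cycle. The classes of cycles form a group.

\begin{proposition}\label{prop:connect}
Theorem~\ref{thm:realize} holds if $z$ is the class of a cycle.
\end{proposition}

\begin{proof}
We first construct an epimorphism $\tilde E\to E$ with finite kernel such that $\HH_3(\tilde E)\to\HH_3(E)$ is zero, and such that the points $Y_i$ and their gluings lift to $\tilde E$.

Let $\Pi_i$ be the maximal pro-$\ell$ quotient of $\Gal(K_i)$. Form the free pro-$\ell$ product of the $\Pi_i$, of a finitely generated free group mapping onto $E$, and of one letter for each couple. Let $\Pi$ be its quotient by the relations saying that each letter conjugates one local group of its couple to the other, according to the gluing. It is the fundamental group of a finite graph of pro-$\ell$ groups, and it maps onto $E$.

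We claim that the vertex and edge groups embed in $\Pi$. A homomorphism $\Pi'\to\Pi$ is injective if $\HH^1(\Pi;A)\to\HH^1(\Pi';A)$ is onto whenever $A$ is the group algebra over $\FF_\ell$ of a finite quotient of $\Pi$. Indeed, in the limit over these quotients the source vanishes, and the target vanishes only if the kernel is trivial. For such $A$, Shapiro's lemma, Kummer theory and weak approximation show that $\HH^1(\Pi_i;A)$ maps onto the product of the local cohomology groups at the primes of $S_i$. A couple joins two different vertices. Hence any class on one vertex or edge group extends to a compatible family of classes on all the $\Pi_i$, and so to $\Pi$. This proves the claim.

The Mayer--Vietoris sequence of the graph of groups now applies \cite{Rib}. We have $\HH^3(\Pi_i;\mu)=0$, and $\HH^2(\Pi_i;\mu)$ maps onto any finite product of its local counterparts. Hence $\HH_3(\Pi)=0$. As $\HH_3(E)$ is finite, a large enough quotient $\tilde E$ of $\Pi$, finite over $E$, has the required properties.

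Choose a finite set $T$ containing the primes below the $S_i$, outside which the lifted points are unramified. Let $\tilde W$ consist of all their localizations above $T$ that are not glued, together with one unramified local point of degree one for each $v\in T\setminus S$. The framings define a morphism $p\colon(\tilde E,\tilde W)\to(E,W)$, which fills the members that were not framed. The lifted cycle has a class $\tilde z$ with $p\tilde z=z$. By construction, the image of a class under $p$ depends only on its boundary.

Since $z$ is admissible, for a large integer $b$ there is a combination $U$ of all members of $\tilde W$, with positive integer coefficients, such that $pU=b\,\partial z$ and $U$ has degree $bd$ above every $v\in T$. Apply Lemma~\ref{lem:move} to $\tilde E$. For all multiples $m$ of some $m_0$, it gives a proper point which can be framed in $\tilde W$ so that its class $\tilde z_m$ has boundary $\partial\tilde z+mU$. Comparing boundaries gives
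\[
p\tilde z_{am_0}=z+a\,(p\tilde z_{m_0}-z),\qquad p\tilde z_{m_0}-z-m_0bz\in\HH_3(E).
\]
If $a$ is divisible by $\ell\,|\HH_3(E)|$, then $p\tilde z_{am_0}=(1+am_0b)z$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:realize}}
Let $M^+$ be the maximal abelian extension of $M$ of exponent $\ell^2$ unramified outside $S$. It is a finite Galois $\ell$-extension of $K$. Call $v\notin S$ {\bf split} if it splits completely in $M^+$.

\begin{lemma}\label{lem:torus}
Let $v$ be split, embed $M$ in $K_v$, and let $\theta\colon\Gal(K_v)\to\ZZ/\ell^2$ be a character. There are a finite extension $M'\subseteq K_v$ of $M$ and a character $\Theta\colon\Gal(M')\to\ZZ/\ell^2$ which equals $\theta$ at the prime defined by $M'\subseteq K_v$, is trivial at the primes above $S$, and is unramified elsewhere.
\end{lemma}

\begin{proof}
Let $u$ be the prime of $M$ defined by the embedding, and let $\theta$ be the Kummer character of $x\in K_v^\times$. Since $u$ splits in $M^+$, class field theory gives $b\in M^\times$ with the following properties: it is a local $\ell^2$-th power above $S$, its order at $u$ is congruent to that of $x$ modulo $\ell^2$, and its other orders are divisible by $\ell^2$. Changing $b$ and $x$ by $\ell^2$-th powers, we may assume that $b\neq1$, that $b/x$ is a unit, and that $x^2\neq b$.

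Choose $d\in M$ close to $x+b/x$ at $u$, close to $1+b$ at the other primes that lie above $S$ or in the divisor of $b$, and with all its remaining poles of order divisible by $\ell^2$. This is possible by the Chinese remainder theorem or by Riemann--Roch. Let $a\in K_v$ be the root of $X^2-dX+b$ near $x$, and put $M'=M(a)$. At a second prime above $u$, the element $a$ is a unit. Above the other prescribed primes it is close to $1$ or to $b$. At any remaining prime it is a unit, or its order is plus or minus that of a pole of $d$. So the Kummer character of $a$ is as required.
\end{proof}

Let $C\leq N$ be a central subgroup of $E$ of order $\ell$, and put $\bar E=E/C$. For $M'\supseteq M$, a character $\psi\colon\Gal(M')\to C\leq G$ defines a point $(M',\psi)$. Let $v$ be split and let $\psi_v$ be a $C$-valued character of $\Gal(K_v)$. Lift it to a character $\theta$ with values in $\ZZ/\ell^2$, apply Lemma~\ref{lem:torus}, and reduce $\Theta$ modulo $\ell$ to get $\psi$. Put
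\[
\Sigma(\theta)=(M',\psi)-(M',0),
\]
glued at the primes above $S$. Its only local point that remains to be glued is $\psi_v$.

\begin{lemma}\label{lem:kernel}
Every element of $\ker(\HH_3(E)\to\HH_3(\bar E))$ is the class of a cycle with $W=\emptyset$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a $\mu$-valued $3$-cocycle on $E$ that vanishes on all such cycles. By duality it suffices to show that its class is inflated from $\bar E$. In the cycles below, glued local homomorphisms are equal. Write the pull-back of $\alpha$ to each $\pi_{K_i,S_i}$ as $d\gamma$. Up to sign, the value of $\alpha$ on the cycle is then the sum over the couples of
\begin{equation}\label{eq:value}
\inv(\gamma|_{u^+}-\gamma|_{u^-}).
\end{equation}

We first show that $\alpha$ is trivial on $C$. The group $\HH^3(C;\mu)$ is generated by $\beta\cup\mathrm{id}$, where $\beta$ is the carry cocycle of $\ZZ/\ell^2\to C$. Taking $G$ large, we may assume that $\alpha$ restricts to $j\,\beta\cup\mathrm{id}$ on $C\times\ker(E\to G)$, with $j\in\FF_\ell$.

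At a split prime take a character $\theta_1$ whose reduction $\psi_v$ is ramified, and put $\theta_2=\theta_1+\ell\eta$, with $\eta$ unramified of order $\ell$. Glue $\Sigma(\theta_1)-\Sigma(\theta_2)$ along $\psi_v$. Let $\Theta_i$ and $\psi_i$ be the global characters involved. Put $h_i=(\{\psi_i\}-\Theta_i)/\ell$, where braces denote the representative in $\{0,\dots,\ell-1\}$. Then $dh_i=\psi_i^*\beta$. So we may take $\gamma=j\,h_i\cup\psi_i$ on the point $\psi_i$, and $\gamma=0$ on the two trivial points. By \eqref{eq:value} the value of $\alpha$ is $\pm j\inv(\eta\cup\psi_v)$. This invariant is nonzero, so $j=0$.

We may now assume that $\alpha$ has the form \eqref{eq:symbol}, with $y$, $f$ and $\rho$ normalized and inflated from $G$. Suppose that $y$ is not a coboundary. It defines a nonsplit central extension $\bar E'\to\bar E$, whose kernel lies in $\Phi(\bar E')$. Lemma~\ref{lem:move}, with $Y=0$ and $T=S$, gives a proper point of $E\times_{\bar E}\bar E'$ over a field $K_1$, unramified outside $S$. Thus on $\pi_1=\pi_{K_1,S}$ we have an epimorphism $\phi$ to $E$ and a cochain $h$ with $dh=\phi^*y$. Moreover there is $g\in\Phi(\pi_1)$ with trivial image in $\bar E$ and $h(g)\neq0$.

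By Chebotarev's theorem there is a prime $w$ of $K_1$, with $K_{1,w}=K_v$, whose Frobenius is as close to $g$ as we wish. Then $v$ is split, the Frobenius maps into $C\leq G$, and $h$ restricts at $w$ to a nonzero unramified character. As the Frobenius lies in $\Phi(\pi_1)$, class field theory gives a $C$-valued character $\psi$ of $\Gal(K_1)$ which is trivial above $S$ and ramified exactly at $w$. Let $\theta$ lift the localization of $\phi\psi$ at $w$. Form the cycle
\[
(K_1,\phi\psi)-(K_1,\phi)-\Sigma(\theta),
\]
gluing the first two points above $S$, and the first to $\Sigma(\theta)$ at $w$.

If $\phi^*\alpha=d\gamma$ on $\pi_1$, then $(\phi\psi)^*\alpha=d(\gamma+h\cup\psi)$ by \eqref{eq:twist}. On the points of $\Sigma(\theta)$ the cocycle $\alpha$ is zero, and we use the zero cochain. At $w$ the cochain $\gamma$ is an unramified cocycle, so its invariant is zero. Hence \eqref{eq:value} gives $\pm\inv_w(h\cup\psi)\neq0$, a contradiction.
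\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
We argue by induction on $|N|$. By Proposition~\ref{prop:connect}, it suffices to show that $rz$ is the class of a cycle for some $r>0$ prime to $\ell$.

Let $N=1$. By Krasner's lemma there is an \'etale $K$-algebra of degree $d$ whose completions include $n_j$ copies of $k_j$ for every $j$. Its factors form a cycle with boundary $\partial z$. The class of this cycle is $z$, because $\HH_3(\pi)=0$.

Let $N\neq1$, take $C$ and $\bar E$ as above, and let $\bar z\in\HH_3(\bar E,W)$ be the image of $z$. By induction some $r\bar z$ is the class of a proper framed point $\bar\phi\colon\pi_1=\pi_{K_1,S_1}\to\bar E$. The extension $E$, together with the lifts $\tau_j$, defines a class $e\in\HH^2(\bar E,W;C)$. This class dies on $(E,W)$, so $e\cap\bar z=0$. Hence $\bar\phi^*e\cap[K_1]\in\pi_1/\Phi(\pi_1)$ has trivial image in $\bar E/\Phi(\bar E)$. Since $\bar\phi$ is onto, it is represented by an element $g\in\ker\bar\phi$.

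Choose $w\notin S_1$, with $K_{1,w}=K_v$, whose Frobenius is close to $g$, and choose an unramified lift of $\bar\phi$ at $w$. The obstruction to lifting $\bar\phi$ with these local conditions is a class in the relative $\HH^2$ of $\pi_{K_1,S_1\cup\{w\}}$. Under \eqref{eq:duality} it corresponds to an element of $\HH_1$ which is congruent to the Frobenius modulo the inertia group at $w$. This element comes from $\HH_1(\pi_w;C)$, so the obstruction comes from $\HH^1(\pi_w;C)$. After twisting the local lift at $w$, we therefore obtain a lift $\phi\colon\pi_{K_1,S_1\cup\{w\}}\to E$, with a framing at $S_1$ that lifts the given one.

The prime $v$ is split, and the localization of $\phi$ at $w$ is given by a $C$-valued character. Let $\theta$ lift it, and let $z_1$ be the class of the cycle $(K_1,\phi)-\Sigma(\theta)$, glued at $w$. Over $\bar E$ the glued point at $w$ can be filled, and the two points of $\Sigma(\theta)$ then cancel. So $z_1$ maps to $r\bar z$, and $\partial z_1=r\,\partial z$. Hence $rz-z_1$ lies in $\ker(\HH_3(E)\to\HH_3(\bar E))$, and Lemma~\ref{lem:kernel} completes the proof.
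\end{proof}

\section{Lifting fundamental classes}\label{sec:lift}

\subsection{Layers}
A {\bf layer} of $K$ is a triple $\bL=(\pi,\cD,c)$, where $(\pi,\cD)$ is the pair of $\pi_{K_1,S_1}$ for a finite subextension $K_1$ of $K^{(\ell)}/K$, and $c=[K_1]/[K_1:K]$. Enlarging $K_1$ and $S_1$ gives a layer {\bf above} $\bL$. It has a surjective morphism to $\bL$ which fills the new primes and preserves the class. The group $P$ is the inverse limit of the groups of the layers.

\begin{definition}
A {\bf problem} over $\bL$ is a triple $(E,\cE,x)$, where $x\in\HH_3(E,\cE)$, with a surjective morphism to $\bL$ that sends $x$ to $c$ and has finite kernel. Each member $D_j$ of $\cE$ must be one of the following:
\begin{enumerate}
\item a finitely generated group, sent to a wild member of $\cD$;
\item a tame group with $\HH_2(D_j)=\ZZ_\ell x_j$, sent to a tame member of $\cD$;
\item a filled group, identified over $\pi$ with $\pi_v$ for a prime $v\notin S_1$ of $K_1$, in such a way that $(\ell+1)[K_1:K]\,x_j=[K_{1,v}]$.
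\end{enumerate}
In (1) and (2), $x_j$ must map to a positive rational multiple of the boundary class of $c$. In (3), different members must use different primes.
\end{definition}

\begin{proposition}\label{prop:solve}
For every problem there is a layer $\bL_2=(\pi_2,\cD_2,c_2)$ above $\bL$, with a surjective morphism to $(E,\cE)$ that lifts $\pi_2\to\pi$ and sends $c_2$ to $x$. It sends the wild members to members of kind {\rm(1)}, the tame members to members of the other kinds, and each boundary class to a positive rational multiple of the corresponding $x_j$.
\end{proposition}

\begin{proof}
The image of $D_j$ in the corresponding $\pi_v$ is open, since $x_j$ has nonzero image. In cases (2) and (3) the map is also injective, as both groups are torsion-free of dimension two. Using Lemma~\ref{lem:wild} in case (1), we obtain in all cases a local field $k_j$ and a map $\pi_{k_j}\to D_j$ over $\pi_v$ which sends $[k_j]$ to $m_jx_j$, where $m_j$ is a positive rational $\ell$-adic unit. These maps form a family $W$ of local points.

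Take $a>0$ prime to $\ell$ such that all $a/m_j$ are integers. By Observation~\ref{obs:boundary}, $ax$ is the image of a class $z\in\HH_3(E,W)$ with boundary $\sum(a/m_j)[k_j]$. This class is admissible over $K_1$, of degree $a/[K_1:K]$. Theorem~\ref{thm:realize} gives a proper point over a field $K_2$, with $[K_2:K]=ra$ and class $rz$. As $ra$ is prime to $\ell$, a $K_1$-conjugate of $K_2$ lies in $K^{(\ell)}$.
\end{proof}

The next lemma allows us to ignore the filled members when we construct a problem.

\begin{lemma}\label{lem:frobenius}
Let $\bL$ be a layer, let $\pi\to\Gamma\leftarrow G$ be epimorphisms with $G^0$ finite, and let $b\in\HH_3(G,\cE_0\sqcup\cE_1)$. Suppose that the maps to $\Gamma$ of the members of $\cE_0$ are lifted to $\pi$. Suppose that each $D_j\in\cE_1$ is tame, that $b_j$ generates $\HH_2(D_j)$, and that $D_j^0$ dies in $\Gamma$. Let $N\lhd G$ be normally generated by the images of these $D_j^0$.

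If the image of $b$ in $\HH_3(G/N,\cE_0)$ lifts to $\pi\times_\Gamma(G/N)$, then the members of $\cE_1$ can be lifted to $\pi$ as in {\rm(3)} in such a way that $b$ lifts to $E=\pi\times_\Gamma G$.
\end{lemma}

\begin{proof}
Write $D_j=D_j^0\rtimes\langle\gamma_j\rangle$ for $D_j\in\cE_1$. Then $\HH_2(D_j)=\langle\gamma_j\rangle\otimes D_j^0(-1)$, and $b_j=\gamma_j\otimes\iota_j$ for a generator $\iota_j$ of $D_j^0$. A lift of $D_j$ to $\pi$ that kills $D_j^0$ is given by the image $g_j$ of $\gamma_j$. Choose any such lifts, and let $o\in\HH_3(G,E)$ be the obstruction of $b$. Put $R=\ker(\pi\to\Gamma)$, and apply \eqref{eq:fiber} to $E$ as a fiber product over $G/N$. By hypothesis $o\in\kappa(R\otimes_{G/N}N^\ab)$. Since the $\iota_j$ generate the module $N^\ab$, we have $o=\kappa(\sum r_j\otimes\iota_j)$ for some $r_j\in R$.

We claim that replacing $g_j$ by $rg_j$, with $r\in R$, changes $o$ by $\pm\kappa(r\otimes\iota_j)$. Let $\Lambda$ be free on letters $g$ and $r$, and map it to $\langle\gamma_j\rangle$ by $g\mapsto\gamma_j$ and $r\mapsto1$. Both lifts of $D_j$ to $E$ factor through $D^+=D_j^0\rtimes\Lambda$. The change in $o$ is the image of the element of $\HH_3(D_j,D^+)$ whose boundary is the difference of the two images of $b_j$ in $\HH_2(D^+)=\Lambda^\ab\otimes D_j^0(-1)$. This difference is $r\otimes\iota_j$, and the claim follows from the naturality of \eqref{eq:fiber}. So we can choose the $g_j$ such that $o=0$.

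Since $\Gamma$ is finitely presented, $R\otimes_{G/N}N^\ab$ is finite. Hence $o$ remains zero when the $g_j$ vary modulo some open subgroup $R'$ of $R$, normal in $\pi$. The group $(\pi/R')^0$ is finite, so $g_j$ generates an open subgroup of $\pi/R'$, on which $\chi$ is injective. By Chebotarev's theorem this subgroup is the image of a decomposition group $\pi_v$ for infinitely many $v\notin S_1$. For such $v$ there are isomorphisms of oriented groups $D_j\cong\pi_v$, and each of them sends $\gamma_j$ into $g_jR'$. Rescaling the inertia group gives the normalization in (3).
\end{proof}

\subsection{The filtration}
From now on we fix $n\geq1$. For an oriented group $G$ with $\chi(G)=Z$, define $\lambda_i(G)$ as $F^{(i)}$ was defined for $P$, starting from $\lambda_0(G)=G^0$. Put
\[
\bar G=G/\lambda_n(G),\qquad \tilde G=G/\lambda_{2n}(G).
\]
Epimorphisms map $\lambda_i$ onto $\lambda_i$, and $\lambda_n(G)\leq\Phi(G)$. For the group $\pi$ of a layer, $\tilde\pi^0$ is finite. In the function field case this holds because $\pi^0$ is finitely generated, and in the number field case it follows from \eqref{eq:series} below.

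Let $G^*$ be $G^0$ in the function field case and $G$ in the number field case. Let $\mathfrak m$ be the maximal ideal of $\ZZ_\ell[[G^*]]$. The three subgroups lemma gives $[G^*_j,\lambda_i]\leq\lambda_{i+j+1}$. Hence $\lambda_n/\lambda_{2n}$ is abelian, and equals $\lambda_n^\ab/\mathfrak m^n\lambda_n^\ab$. In the number field case it also follows by induction that
\begin{equation}\label{eq:series}
G_i=\lambda_i(G)\rtimes Z^{\ell^i}.
\end{equation}

Call a finite $\bar G$-module $A$ {\bf small} if $\mathfrak m^nA=0$. Duals and Tate twists of small modules are small. Since $\lambda_n(A\rtimes\bar G)=\mathfrak m^nA$, every $1$-cocycle of $G$ with values in a small module factors through $\bar G$. Dualizing, we get for every family $\cD$ and every small $A$
\begin{equation}\label{eq:small}
\HH_1(G,\cD;A)\cong\HH_1(\bar G,\cD;A).
\end{equation}

\begin{lemma}\label{lem:split}
Let $\bL$ be a layer. Let $G\to\bar\pi$ be an extension with finite abelian kernel $A$ and class $e$, such that $\lambda_n(G)=1$. If $e\cap c=0$ in $\HH_1(\bar\pi,\cD;A)$, then the extension splits.
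\end{lemma}

\begin{proof}
The module $A$ is small. By \eqref{eq:small} and \eqref{eq:duality}, the class $e$ dies on $\pi$. The resulting map $\pi\to G$ factors through $\bar\pi$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\bL$ be a layer and $(G,\cE)\to(\tilde\pi,\cD)$ a surjective morphism without fillings, with $G^0$ finite. Suppose that $b\in\HH_3(G,\cE)$ and $c$ have the same image in $\HH_3(\bar\pi,\cD)$. Then the image $\bar b\in\HH_3(\bar G,\cE)$ of $b$ lifts to $\pi\times_{\bar\pi}\bar G$.
\end{lemma}

\begin{proof}
Let $N=\ker(\bar G\to\bar\pi)$, and let $e$ be the class of $\bar G/[N,N]\to\bar\pi$. It dies on $\bar G$, so $e\cap c=0$. By Lemma~\ref{lem:split} this extension splits. Hence $\kappa$ is injective in \eqref{eq:fiber}, both for $\Pi=\pi$ and for $\Pi=\tilde\pi$. The sources of these two maps $\kappa$ coincide, because $N^\ab$ is small.

The obstruction of $\bar b$ for $\pi$ lies in the image of $\kappa$, since the image of $\bar b$ in $\HH_3(\bar\pi,\cD)$ lifts to $c$. It maps to the obstruction for $\tilde\pi$, which vanishes because $G$ maps to $\tilde\pi\times_{\bar\pi}\bar G$. So it vanishes too.
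\end{proof}

\subsection{Deep primes}\label{sec:deep}
This subsection concerns number fields only. At some primes the inertia group cannot be recognized at level $2n$, and we shall need the freedom to ignore it there.

Put $q=\ell^{2n}$. A tame group $D$ is {\bf deep} if $\chi(D)\leq Z^{q^2}$. Then $V(D)=D/D^q$ is isomorphic to $(\ZZ/q)^2$. We put $\hat D=V(D)\times Z^q$, oriented by the second projection, so that there is a natural map $D\to\hat D$.

Suppose $\lambda_{2n}(G)=1$. By \eqref{eq:series}, $G_{2n}$ is a central copy of $Z^q$, and $\chi^{-1}(Z^q)=G^0\times G_{2n}$. As $G^0$ has exponent dividing $q$, every map $D\to G$ extends uniquely to a map $\hat D\to G$ that sends $Z^q$ to $G_{2n}$. This extension is natural in $D$ and in $G$.

There is an exact sequence
\[
0\to\textstyle\bigwedge^2V(D)\to\HH_2(\hat D)\to Z^q\otimes V(D)\to0.
\]
The map $D\to\hat D$ factors through $V(D)\times Z^{q^2}$, so it sends $\HH_2(D)$ into $\bigwedge^2V(D)\cong\ZZ/q$. It is onto this group, because the cup product on $\HH^1(D;\FF_\ell)$ is nonzero.

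Let $\bL$ be a layer and $\Delta$ a set of deep members of $\cD$. Write $\cD^\Delta$ for the family of maps to $\tilde\pi$ obtained by replacing each $D\in\Delta$ by $\hat D$. A {\bf substitute} for $\bL$ along $\Delta$ consists of a family $\cD^\#$ and a class $c^\#\in\HH_3(\tilde\pi,\cD^\#)$ as follows. Each $D\in\Delta$ is replaced by a deep group $U$ with an isomorphism $V(U)\cong V(D)$, and $U$ is mapped to $\tilde\pi$ through $\hat U\cong\hat D$. The classes $c^\#$ and $c$ must have the same image in $\HH_3(\tilde\pi,\cD^\Delta)$. The boundary classes of $c^\#$ are then generators.

For function fields we always take $\Delta=\emptyset$, so that $\cD^\#=\cD$ and $c^\#=c$.

\subsection{From level $n$ to level $2n$}
Lemma~\ref{lem:lift} uses a map at level $2n$ and produces a class at level $n$. The following lemma compensates for this loss, so that the construction can be repeated.

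\begin{lemma}\label{lem:saturate}
Let $(\cD^\#,c^\#)$ be a substitute for a layer $\bL$. Let $E\to\bar\pi$ be an epimorphism with kernel $\lambda_n(E)$, and let the members of $\cD^\#$ be lifted to $E$. If $x\in\HH_3(E,\cD^\#)$ and $c^\#$ have the same image in $\HH_3(\bar\pi,\cD^\#)$, then $x$ lifts to $\HH_3(E\times_{\bar\pi}\tilde\pi,\cD^\#)$.
\end{lemma}

\begin{proof}
We use two properties of $(\bar\pi,\cD^\#,c^\#)$.
\begin{enumerate}
\item[(i)] An element of $\bigoplus_{D\in\cD^\#}\HH^1(D;\FF_\ell)$ which is orthogonal to $\HH^1(\bar\pi;\FF_\ell)$, for the pairing defined by $\partial c^\#$, comes from $\HH^1(\bar\pi;\FF_\ell)$.
\item[(ii)] Lemma~\ref{lem:split} holds for $A=\FF_\ell$, with $(\cD^\#,c^\#)$ in place of $(\cD,c)$.
\end{enumerate}
For $(\cD,c)$, property (i) follows from \eqref{eq:duality}. Along $\Delta$ it depends only on the maps $V(D)\to\bar\pi/\Phi(\bar\pi)$ and on the classes in $\bigwedge^2V(D)$, so it passes to the substitute. Property (ii) holds because $\HH_1(\bar\pi,\cD;\FF_\ell)$ and $\HH_1(\bar\pi,\cD^\#;\FF_\ell)$ both map isomorphically to $\HH_1(\bar\pi,\cD^\Delta;\FF_\ell)$.

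Consider Frattini covers $\Pi\to E$, together with lifts of $\cD^\#$ to $\Pi$ and a lift $z\in\HH_3(\Pi,\cD^\#)$ of $x$. Suppose that $e\in\HH^2(\Pi,\cD^\#;\FF_\ell)$ is nonzero and $e\cap z=0$. The class $e$ defines a central extension $\Pi^e\to\Pi$ with lifts of $\cD^\#$. This extension does not split. Otherwise $e$ would be the coboundary of an element as in (i), and hence zero. So $\Pi^e$ is again a Frattini cover.

Since $\HH_2(\ZZ/\ell)=0$, the spectral sequence of the extension identifies $\HH_3(\Pi,\Pi^e)$ with $\HH_1(\Pi;\FF_\ell)$, and the obstruction of $z$ with $\pm e\cap z$. So $z$ lifts to $\Pi^e$, where $e$ dies. At each stage there are countably many classes $e$. Treating all of them in turn and passing to the inverse limit, we obtain $(\Pi,z)$ for which
\begin{equation}\label{eq:cap}
{}\cap z\colon\HH^2(\Pi,\cD^\#;A)\to\HH_1(\Pi;A)
\end{equation}
is injective when $A=\FF_\ell$.

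Compare the long exact sequences of the pair, using duality for the members of $\cD^\#$. The four lemma shows that
\begin{equation}\label{eq:cap2}
{}\cap z\colon\HH^2(\Pi;\FF_\ell)\to\HH_1(\Pi,\cD^\#;\FF_\ell)
\end{equation}
is injective. Dually, $\HH^1(\Pi,\cD^\#;\FF_\ell)\to\HH_2(\Pi;\FF_\ell)$ is onto. Applying the four lemma to sequences $0\to A'\to A\to\FF_\ell\to0$, we see by induction that \eqref{eq:cap} is injective for every finite $\ell$-primary $A$.

Next, $\bar\Pi=\bar\pi$. Otherwise $\Pi\to\bar\pi$ would factor through an epimorphism onto a central extension of $\bar\pi$ by $\FF_\ell$ on which $\lambda_n$ is trivial. Its class dies on $\Pi$, so it has zero cap product with $c^\#$, and the extension splits by (ii). This is impossible, as $\Pi\to\bar\pi$ is a Frattini cover.

Finally, $B=\ker(\tilde\pi\to\bar\pi)$ is a small module. The pair $(\tilde\pi,\cD^\#)$ defines a class $e_B\in\HH^2(\bar\pi,\cD^\#;B)$, and $e_B\cap c^\#=0$ because $c^\#$ is defined on $\tilde\pi$. By \eqref{eq:small}, $\HH_1(\Pi;B)=\HH_1(\bar\pi;B)$. So \eqref{eq:cap} shows that $e_B$ dies on $(\Pi,\cD^\#)$. This gives a morphism $(\Pi,\cD^\#)\to(E\times_{\bar\pi}\tilde\pi,\cD^\#)$ over $(E,\cD^\#)$, and the image of $z$ is the required lift.
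\end{proof}

\section{The action on $F/F^{(n)}$}\label{sec:action}

\subsection{Matchings}
In this subsection and the next, $K$ and $K'$ satisfy condition (a) of Theorem~\ref{thm:main}. So $Z=Z'$, and they are both number fields or both function fields.

\begin{definition}
Let $\bL$ be a layer of one of the two fields and $\bL'$ a layer of the other. A {\bf matching} $\bL'\to\bL$ consists of a set $\Delta$ as in \S\ref{sec:deep} and a surjective morphism $(\pi',\cD')\to(\tilde\pi,\cD^\Delta)$ such that:
\begin{enumerate}
\item $c'$ and $c$ have the same image in $\HH_3(\bar\pi,\cD^\Delta)$;
\item every member sent to some $\hat D$ is deep;
\item every other member that is not filled is sent to a member of the same kind (wild or tame), and its boundary class maps to a positive rational multiple of the boundary class of $c$.
\end{enumerate}
\end{definition}

A matching $\bL'\to\bL$ induces a matching to $\bL$ from every layer above $\bL'$.

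\begin{proposition}\label{prop:step}
For every matching $\bL'\to\bL$ there are a layer $\bL_2$ above $\bL$ and a matching $\bL_2\to\bL'$ such that $\bar\pi_2\to\bar\pi'\to\bar\pi$ is the natural projection.
\end{proposition}

\begin{proof}
Let $\Delta'$ be the set of members of $\cD'$ sent to some $\hat D$. The matching factors through $(\tilde\pi',\cD'^{\Delta'})$. We first construct a substitute for $\bL'$ along $\Delta'$ that maps to $(\tilde\pi,\cD)$.

Fix $D\in\Delta$, with boundary class $c_D$, and let $D'_j$ be the members sent to $\hat D$. Lift the images in $V(D)$ of a basis of $V(D'_j)$ to two elements that generate an open subgroup $U_j$ of $D$. Then $U_j$ is deep, and we get an isomorphism $V(U_j)\cong V(D'_j)$ over $V(D)$. Let $\omega_j\in\bigwedge^2V(U_j)$ correspond to $c'_j$. The images of the $\omega_j$ in $\bigwedge^2V(D)$ add up to the image of $c_D$, which is a generator. Hence $U_{j_0}=D$ for some $j_0$.

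For $j\neq j_0$, lift $\omega_j$ to $u_j\in\HH_2(U_j)$ in such a way that $u_j$ maps to $d_jc_D$, with $d_j$ a small positive rational number. This is possible because the allowed values of $d_j$ form a nonempty open subset of $\ZZ_\ell$. Put $u_{j_0}=(1-\sum_{j\neq j_0}d_j)c_D$. This is a positive multiple of $c_D$, and it lifts $\omega_{j_0}$.

Doing this for all $D\in\Delta$ gives a family $\cD^\#$ and a morphism $(\tilde\pi',\cD^\#)\to(\tilde\pi,\cD)$. By Observation~\ref{obs:boundary} there is a substitute $(\cD^\#,c^\#)$ with boundary classes $u_j$ along $\Delta'$. The images of $c^\#$ and $c$ in $\HH_3(\bar\pi,\cD)$ have the same boundary, and they agree in $\HH_3(\bar\pi,\cD^\Delta)$. So their difference comes from $\bigoplus_{D\in\Delta}\HH_3(\hat D)$. Since $\hat U_{j_0}=\hat D$, we can remove this difference by changing $c^\#$ by the image of an element of $\bigoplus\HH_3(\hat U_{j_0})$. The result is still a substitute, and now $c^\#$ and $c$ agree in $\HH_3(\bar\pi,\cD)$.

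Apply Lemma~\ref{lem:lift} to the quotient of $\tilde\pi'$ by the inertia groups of the filled members. Its conclusion is the hypothesis of Lemma~\ref{lem:frobenius} for $G=\bar\pi'$ and $\Gamma=\bar\pi$. We obtain lifts of $\cD^\#$ to $E=\pi\times_{\bar\pi}\bar\pi'$, and a class $x\in\HH_3(E,\cD^\#)$ that agrees with $c^\#$ over $\bar\pi'$. Its image in $\HH_3(\pi,\cD)$ has the same boundary as $c$, so it equals $c$. Thus $(E,\cD^\#,x)$ is a problem over $\bL$.

The kernel of $E\to\bar\pi'$ contains $\lambda_n(E)$ and projects isomorphically onto $\lambda_n(\pi)$. As $\lambda_n(E)$ also maps onto $\lambda_n(\pi)$, this kernel equals $\lambda_n(E)$. By Lemma~\ref{lem:saturate} for the layer $\bL'$, the class $x$ lifts to $\pi\times_{\bar\pi}\tilde\pi'$, which gives another problem over $\bL$. Solve it by Proposition~\ref{prop:solve}, and compose the solution with the projection to $(\tilde\pi',\cD'^{\Delta'})$. This is the required matching.
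\end{proof}

\subsection{The first matching}

\begin{proposition}\label{prop:first}
If $K$ and $K'$ are number fields, or if $K'$ is a rational function field, then there is a matching from a layer of $K$ to a layer of $K'$.
\end{proposition}

\begin{proof}
Let $K'$ be a rational function field and take $S'=\{\infty\}$. Then $\pi'=Z$, and $\HH_3(Z,\pi_\infty)=\HH_2(\pi_\infty)$. Take $S=\{v\}$ with $\chi(\pi_v)=Z$. An isomorphism $\pi_v\cong\pi_\infty$ preserving the boundary classes gives a matching.

Now let $K$ and $K'$ be number fields. Let $\bL$ be the layer given by $K$ and its primes above $\ell$. Let $\bL'$ be given by $K'$, its primes above $\ell$, and a finite set $\Delta$ of deep primes, and put $G=\tilde\pi'$. We choose $\Delta$ so that $G^0$ is normally generated by the images of the groups $V(D)$, $D\in\Delta$. To do so, use Chebotarev's theorem to achieve this for the layer without $\Delta$, and note that the kernel of the projection to that layer is normally generated by inertia groups at $\Delta$.

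Let $D_i$ and $D'_j$ be the wild members of the two layers. Put $Z_{ij}=\chi(D_i)\cap\chi(D'_j)$, and let $D_{ij}$ be the free pro-$\ell$ product of the preimages of $Z_{ij}$ in $D_i$ and in $D'_j$. Map $D_{ij}$ to $D_i$ by the inclusion on the first factor, and by $\chi$ followed by a section on the second. Map it to $D'_j$ symmetrically.

Since $t(K)=t(K')$, for each $i$ there is a $j$ with $Z_{ij}=\chi(D_i)$. So there are positive rational numbers $a_{ij}\in[\chi(D_i):Z_{ij}]\ZZ_\ell$ with $\sum_ja_{ij}=1$. Symmetrically, there are positive rational numbers $a'_{ij}\in[\chi(D'_j):Z_{ij}]\ZZ_\ell$ with $\sum_ia'_{ij}=1$. As $\HH_2(D_{ij})$ is the sum of the homology groups of the two factors, it contains a class $x_{ij}$ mapping to $a_{ij}c_i$ and to $a'_{ij}c'_j$. Let $\cE_0$ be the family of the $D_{ij}$.

For each $D\in\Delta$ take a second copy $T_D$ of $D$. Map it to $\hat D$ by a homomorphism $V(T_D)\to V(D)$ with cyclic image, which sends the inertia group of $T_D$ onto a complement of the inertia group of $D$. Then $\HH_2(T_D)\to\HH_2(\hat D)$ is zero. Let $\cE_1$ consist of the groups $D$ and $T_D$ for $D\in\Delta$. By Observation~\ref{obs:boundary}, there is a class $b\in\HH_3(G,\cE_0\sqcup\cE_1)$ that agrees with $c'$ in $\HH_3(G,\cD'^\Delta)$, whose boundary classes are the $x_{ij}$ on $\cE_0$, those of $c'$ on $\Delta$, and generators on the $T_D$.

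Apply Lemma~\ref{lem:frobenius} with $\Gamma=Z$. Here $N=G^0$, by the choice of $\Delta$. We have $\HH_3(Z,\cE_0)=\bigoplus\HH_2(D_{ij})$, and $\sum x_{ij}$ maps to $\sum c_i=0$ in $\HH_2(\pi)$. So the hypothesis of the lemma holds, and $b$ lifts to a problem over $\bL$ with group $\pi\times_ZG$. A solution of this problem, composed with the map to $(G,\cD'^\Delta)$, is a matching.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\emph{{\rm(a)} implies {\rm(b)}.} In the function field case it suffices to compare both fields with a single rational function field having the same $s$. So we may assume that Proposition~\ref{prop:first} applies. Starting from the matching it provides, apply Proposition~\ref{prop:step} repeatedly. After each step, enlarge the new layer so that the layers exhaust both $K^{(\ell)}$ and $K'^{(\ell)}$ and all their primes. We get a sequence of epimorphisms of oriented groups
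\[
\bar\pi'_0\leftarrow\bar\pi_1\leftarrow\bar\pi'_2\leftarrow\bar\pi_3\leftarrow\cdots
\]
in which the composite of two consecutive maps is the natural projection. Its limit is an isomorphism $P/F^{(n)}\cong P'/F'^{(n)}$ over $Z$. The given splitting induces a section $Z\to P'/F'^{(n)}$, which lifts to $P'$ because $Z$ is free.

\emph{{\rm(b)} implies {\rm(c)}}, since $F^{(n)}\leq P_n$.

\emph{{\rm(c)} implies {\rm(a)}.} We first recover $\chi$, by the criterion familiar from Demushkin groups. By Kummer theory, the map $\HH^1(P;\ZZ/\ell^m(\chi'))\to\HH^1(P;\FF_\ell)$ is onto for $\chi'=\chi$. Suppose it is onto for a character $\chi'\colon P\to(\ZZ/\ell^m)^\times$. By induction on $i<m$, the maps from $\HH^1$ modulo $\ell^{i+1}$ to $\HH^1$ modulo $\ell^i$ are then onto. If $\chi'\equiv\chi(1+\ell^i\eta)$ modulo $\ell^{i+1}$, the two connecting maps to $\HH^2(P;\FF_\ell)$ differ by cup product with $\eta$. Both vanish, so $\eta\cup\HH^1(P;\FF_\ell)=0$.

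This forces $\eta=0$. Indeed, a nonzero character of a global field is nonzero at some prime, so it has a nonzero cup product by weak approximation, and restriction to a Sylow subgroup is injective on cohomology. Thus the surjectivity above characterizes $\chi$ modulo $\ell^m$. All the cocycles involved factor through $P/P_n$, for an $n$ that depends only on $m$. So for large $n$ an isomorphism $P/P_n\cong P'/P'_n$ respects $\chi$ modulo $\ell^m$. In particular $s(K)=s(K')$.

Let $m\geq s(K)$, and let $P[m]$ be the kernel of $\chi$ modulo $\ell^m$. It is a Sylow subgroup for the field $K_m=K(\mu_{\ell^m})$. Let $\zeta$ be the character $(\chi-1)/\ell^m$ of $P[m]$ with values in $\FF_\ell$. We claim that $t(K)\leq m$ if and only if there are $\alpha,\beta,\gamma\in\HH^1(P[m];\FF_\ell)$ with
\begin{equation}\label{eq:test}
\zeta\cup\alpha=\beta\cup\gamma\neq0,\qquad\zeta\cup\beta=\zeta\cup\gamma=0.
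\end{equation}
Linear relations among such cup products are detected by central extensions of elementary abelian groups, hence in $P[m]/P[m]_2$. Moreover $P_n\leq P[m]_2$ for large $n$, since $P/P[m]$ is a finite $\ell$-group. So the claim gives $t(K)=t(K')$.

Suppose \eqref{eq:test} holds. Then it holds over a finite extension of $K_m$, and hence over one of its completions. There $\zeta\neq0$, and the cup product is symplectic and nonzero on $\zeta^\perp$. So the local group has rank greater than two, and the prime is wild. Since $\zeta\neq0$, this completion does not contain $\mu_{\ell^{m+1}}$. Hence $t(K)\leq m$.

Conversely, let $t(K)\leq m$. There is a wild prime $v$ of $K_m$ at which $\zeta\neq0$. As $\pi_v$ has rank at least four, \eqref{eq:test} has a solution $(\alpha,\beta,\gamma)$ on $\pi_v$. Let $S$ be the set of primes above $\ell$, and put $E=\FF_\ell^3\times\pi_{K_m,S}$. Take the four local points $(\epsilon\epsilon'\alpha,\epsilon\beta,\epsilon'\gamma)$ at $v$, where $\epsilon,\epsilon'=\pm1$. Add trivial points so that the degree above each prime of $S$ is $4\ell+1$.

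The group $\HH^2(E;\mu)$ is generated by classes inflated from $\pi_{K_m,S}$ and by cup products of characters of order $\ell$. By reciprocity and the choice of signs, the sum of our local classes therefore vanishes in $\HH_2(E)$. So it is the boundary of an admissible class. Theorem~\ref{thm:realize} gives three characters, unramified outside $S$ and with these local components, over an extension of $K_m$ of degree prime to $\ell$. By the Hasse principle for the Brauer group they satisfy \eqref{eq:test}. \qed

\subsection{Proof of Proposition~\ref{prop:limit}}
Let $K=\FF_p(x)$, and let $\log$ be the $\ell$-adic logarithm. Call $a\in\overline{\QQ}_\ell$ an \emph{exponent} of $P$ if there is a nonzero continuous homomorphism $\theta$ from $F$ to the ring of integers of a finite extension of $\QQ_\ell$, and a character $\psi$ of $Z$ with $\log\psi=a\log\chi$, such that $\theta(gxg^{-1})=\psi(g)\theta(x)$ for $g\in P$ and $x\in F$. By \S\ref{sec:proof} the group $P$ determines $\chi$, so it determines its set of exponents.

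If $a$ is an exponent, then $a\log p$ is the logarithm of an algebraic number. Indeed, scale $\theta$ so that its reduction is nonzero. This reduction extends to $\Gal(K_1(\mu_{\ell^\infty}))$ for some finite subextension $K_1$ of $K^{(\ell)}/K$. The transfer maps, divided by their degrees, then carry $\theta$ to a nonzero homomorphism on that group with the same $\psi$. If this homomorphism is ramified, then $a=1$. Otherwise it factors through the Tate module of the Jacobian of $K_1$, on which the eigenvalues of Frobenius are algebraic.

Let $\alpha$ be a Frobenius eigenvalue of an elliptic curve over $\FF_p$. The function field of the curve is quadratic over $K$. After a constant extension of degree prime to $\ell$, Frobenius acts on the Tate module through a pro-$\ell$ group. So the Tate module is an equivariant quotient of $F$, and $\log\alpha/\log p$ is an exponent. Since $p\geq7$, there are two ordinary curves with different fields $\QQ(\alpha)$. Their eigenvalues and $p$ are multiplicatively independent. Hence they give exponents $a_1,a_2$ such that $1,a_1,a_2$ are linearly independent over $\QQ$.

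If $P\cong P'$, then all six products of $\log p$ and $\log p'$ with $1$, $a_1$ and $a_2$ are logarithms of algebraic numbers. The $\ell$-adic six exponentials theorem \cite{Ser} says that this is impossible for two $\QQ$-linearly independent families of two and three elements. \qed

\end{document}
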